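# Complemented invariant subspaces of Bergman spaces and linear interpolation on arbitrary subsets of the disc

Claude

*Autonomous unpublished manuscript*

Let $p\in(1,\infty)$ and $\alpha>-1$, and let $A^p_\alpha$ be the weighted Bergman space on the unit disc $\mathbb D$. We prove that every invariant subspace of $A^p_\alpha$ of index one is complemented, with a projection whose norm is bounded in terms of $p$ and $\alpha$ only. This covers all zero-based and all singly generated subspaces. Consequently, for an arbitrary set $Z\subset\mathbb D$ the trace operator $A^p_\alpha\to A^p_\alpha|_Z$ has a bounded linear right inverse. Both results hold for all weights of bounded hyperbolic oscillation. For $p\ne2$ we also show that $A^p_\alpha$ contains an uncomplemented invariant subspace of infinite index. Thus the problem of Korenblum and Zhu has a positive answer in index one and a negative answer in general.

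## 1. Introduction

By Beurling's theorem, a nonzero invariant subspace of the Hardy space $H^p$ has the form $IH^p$, where $I$ is an inner function. For $p\in(1,\infty)$ it is the range of the bounded projection $f\mapsto IP_+(\bar If)$, where $P_+$ is the Riesz projection. Bergman spaces have no isometric divisors, so this construction is not available there. The following question goes back to Korenblum and Zhu [14].

**Complemented Invariant Subspace Problem.** *Let $p\in(1,\infty)$. Is every invariant subspace of the Bergman space $A^p$ the range of a bounded linear projection?*

### 1.1. Main results

Let $dA$ be the normalized area measure on $\mathbb D$. Put
$$D(z):=1-|z|^2,\qquad \varphi_a(z):=\frac{a-z}{1-\bar az}.$$
Given $A\ge1$, we call a positive continuous function $w$ on $\mathbb D$ an *$A$-regular weight* if $w(z)\le Aw(a)$ whenever $|\varphi_a(z)|\le1/2$. The *Bergman space* $A^p(w)$ consists of the holomorphic functions in $L^p(w):=L^p(w\,dA)$. The weights $D^\alpha$, $\alpha>-1$, are regular and give the spaces $A^p_\alpha$. As usual, $A^p:=A^p_0$.

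A closed subspace $M\subset A^p(w)$ is *invariant* if $zM\subset M$. Its *index* is $\dim(M/zM)$.

Let $Z\subset\mathbb D$ be an arbitrary set, whose points may carry finite multiplicities. The *trace* $\operatorname{Tr}|_Z[F]$ is the collection of the values of $F$ on $Z$, together with the corresponding derivatives at multiple points. We equip the space $A^p(w)|_Z$ of all traces with the quotient norm.

We study two problems.

**Problem A.** *Which invariant subspaces of $A^p(w)$ are complemented?*

**Problem B.** *Given $Z\subset\mathbb D$, can an interpolating function of almost least norm be chosen to depend linearly on the data on $Z$?*

**Remark 1.1.** For $p=2$ both problems are solved by orthogonal projections. In the proofs we therefore assume that $p\neq2$.

**Theorem 1.1.** *Let $p\in(1,\infty)$. Let $w$ be an $A$-regular weight. Let $M$ be an invariant subspace of $A^p(w)$ of index one. Then there is a linear projection $\Pi$ of $L^p(w)$ onto $M$ with $\|\Pi\|\le C(p,A)$. In particular, $M$ is complemented in $A^p(w)$.*

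This gives a complete solution of Problem B.

**Theorem 1.2.** *Let $p\in(1,\infty)$. Let $w$ be an $A$-regular weight. Then for every $Z\subset\mathbb D$ there is a linear operator $\operatorname{Ext}:A^p(w)|_Z\to A^p(w)$ such that*
$$\operatorname{Tr}|_Z\circ\operatorname{Ext}=\operatorname{Id},\qquad \|\operatorname{Ext}\|\le C(p,A).$$

### 1.2. Subspaces of infinite index

The assumption on the index cannot simply be dropped.

**Theorem 1.3.** *Let $p\in(1,\infty)$, $p\ne2$, and $\alpha>-1$. Then $A^p_\alpha$ contains an uncomplemented invariant subspace of infinite index.*

**Remark 1.2.** We do not decide whether all subspaces of finite index $n\ge2$ are complemented.

### 1.3. Overview of earlier results

Korenblum and Zhu [14] obtained positive answers for special subspaces, given by sparse zero sequences or by atomic singular inner functions. Interpolation in Bergman spaces is well understood when the trace space is a weighted $\ell^p$ space, or an $\ell^p$-sum over clusters. See Seip [23], Schuster and Seip [22], and Luecking [17]. These descriptions require separation and density conditions on $Z$. We know of no earlier solution of Problem B for arbitrary $Z$ when $p\ne2$.

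Extremal functions were introduced into this subject by Hedenmalm [9] and by Duren, Khavinson, Shapiro and Sundberg [6]. They led to the Beurling-type theorem of Aleman, Richter and Sundberg [2]; see also the book [10]. For $\alpha>1$ the resulting factorization theory breaks down [12]. We use only the variational identity satisfied by extremal functions, so no restriction on $\alpha$ arises.

Several other ingredients are borrowed.

- Finding a projection in $L^p$ by a change of density and an orthogonal projection is a standard device of Banach space theory [15].
- Cauchy transforms of annihilators are a classical tool in polynomial approximation; see, for example, [3].
- The subharmonicity in Lemma 3.1 is an $L^p$ form of the curvature inequality for contractions [18].
- Lemma 3.5 rests on the twisted Bochner identity of Ohsawa–Takegoshi [19] and Berndtsson [4].
- Section 4 combines sectorial holomorphic weights as in Helson–Szegő [13], slowly varying weights as in Agmon [1], and a duality argument in the spirit of Rubio de Francia [21].

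For Sobolev spaces with $p$ larger than the dimension, the analogue of Problem B was solved by Fefferman, Israel and Luli [7].

### 1.4. Plan of the paper

Section 2 fixes notation and collects elementary facts.

In Section 3 we attach to $M$ a *gauge function* and a *system of Carleson measures*. The measures split the disc into layers. On each layer $M$ behaves like a Hardy space, and different layers interact weakly.

In Section 4 we construct the projection and prove Theorems 1.1 and 1.2. Theorem 1.3 is proved in Section 5, and Section 6 contains examples. The Appendix gives the construction of the function that defines the layers.

## 2. Preliminaries

The letters $C,c$ denote positive constants depending only on $p$ and $A$. We write $F\approx G$ if $cF\le G\le CF$. Unless stated otherwise, integrals are taken over $\mathbb D$ with respect to $dA$.

We put $\Delta:=\partial\bar\partial$. The Cauchy transform
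$$\mathcal C\sigma(b):=\int\frac{\sigma(z)}{b-z}\,dA(z)$$
of a function $\sigma\in L^1$ satisfies $\bar\partial\,\mathcal C\sigma=\sigma$. If $F\in L^1_{\rm loc}$ and $\bar\partial F\in L^2_{\rm loc}$, then $F\in W^{1,2}_{\rm loc}$. If $\bar\partial F$ is locally bounded, then $F$ has a continuous representative.

### 2.1. Kernels and Carleson measures

Put $B(a,r):=\{|\varphi_a|<r\}$ and
$$P_a(z):=\frac{D(a)}{|1-\bar az|^2},\qquad Q_a(z):=\frac{P_a(z)}{|\varphi_a(z)|},\qquad k_a(z):=\frac{D(a)}{1-\bar az},$$
$$\varrho(a,z):=1-|\varphi_a(z)|^2=D(z)P_a(z).$$
Thus $k_a(a)=1$ and $Q_a(z)=|k_a(z)|/|z-a|$. For $z\in B(a,1/2)$ we have $D(z)\approx|1-\bar az|\approx D(a)$, and $\varrho(b,z)\approx\varrho(b,a)$ for all $b$.

Harnack's inequality for $|z|=1$ and the maximum principle give
$$P_b(z)\le 4P_a(z)/\varrho(a,b),\qquad a,b,z\in\mathbb D. \tag{2.1}$$
We also have
$$\int\varrho(a,z)^{-1/4}\,\frac{P_a(z)}{|z-a|}\,dA(z)\le C. \tag{2.2}$$
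Indeed, the integral over $B(a,1/2)$ is clearly bounded. The rest is at most $CD(a)^{3/4}\int D(z)^{-1/4}|1-\bar az|^{-5/2}\,dA(z)$, which is bounded by the Forelli–Rudin estimate [10, Ch. 1].

Suppose that $0\le\omega\le C/D$, $F\ge0$ and $r\in(0,1/2]$. Splitting the integral at $\partial B(a,r)$, we get
$$\int Q_aF\omega\le Cr\sup_{B(a,r)}F+\frac1r\int P_aF\omega. \tag{2.3}$$

A positive measure $\lambda$ on $\mathbb D$ is a *Carleson measure* if $\|\lambda\|_*:=\sup_a\int P_a\,d\lambda<\infty$. Denote by $\mathsf P[s]$ the Poisson integral of a function $s$ on the unit circle $\mathbb T$. The next result is Carleson's embedding theorem [8].

**Theorem 2.1.** *Let $r\in(1,\infty)$. Then $\int|\mathsf P[s]|^r\,d\lambda\le C(r)\|\lambda\|_*\|s\|_{L^r(\mathbb T)}^r$ for all $s\in L^r(\mathbb T)$.*

### 2.2. Negligible functions

Put $R_\delta:=\{\delta<D<2\delta\}$. Fix smooth radial functions $\xi_\delta$, nonincreasing in $|z|$, such that $\xi_\delta=1$ on $\{D\ge2\delta\}$, $\xi_\delta=0$ on $\{D\le\delta\}$, and $|\nabla\xi_\delta|\le C/\delta$.

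**Definition 2.1.** A function $F$ on $\mathbb D$ is *negligible* if $\delta^{-1}\int_{R_\delta}|F|\to0$ as $\delta\to0$.

Let $s>1$. By Hölder's inequality, if $|F|^s$ is negligible, then so is $F$. If $|G|^{s'}$ is negligible as well, then so is $FG$.

**Lemma 2.1.** (1) *If $\sigma\in L^1$, then the function $b\mapsto\int Q_b|\sigma|$ is negligible.*

(2) *If $F\in L^1_{\rm loc}$ is negligible and $\bar\partial F\in L^1$, then $\int\bar\partial F=0$.*

**Proof.** For $b\in R_\delta$ we have
$$Q_b(z)\le \frac{C\delta}{|z-b|\,(\delta+|z-b|)}.$$
The area of $\{b\in R_\delta:|b-z|\le s\}$ is at most $C\min\{s^2,s\delta\}$. Hence $\delta^{-1}\int_{R_\delta}Q_b(z)\,dA(b)$ is bounded uniformly in $z$ and $\delta$. For fixed $z$ it tends to zero. Claim (1) now follows from Fubini's theorem and dominated convergence.

For (2), let $\delta\to0$ in the identity $\int\xi_\delta\bar\partial F=-\int F\bar\partial\xi_\delta$. ∎

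### 2.3. Invariant subspaces of index one

Regularity of $w$ and subharmonicity give, for every holomorphic $F$,
$$|F(a)|^pw(a)D(a)^2\le C\int_{B(a,1/2)}|F|^pw. \tag{2.4}$$

Until the end of Section 4 we fix an invariant subspace $M$ of index one. Choose a holomorphic function $\beta$ whose zeros, with multiplicities, are exactly the common zeros of $M$. Put
$$X:=\{F/\beta:F\in M\},\qquad d\mu:=|\beta|^pw\,dA.$$
Then $X$ is a closed subspace of $L^p(\mu)$. It consists of holomorphic functions and has no common zeros. By (2.4) and the maximum principle, its unit ball is locally uniformly bounded.

The following facts are standard [20].

**Lemma 2.2.** *We have $H^\infty X\subset X$. If $f\in X$ and $f(a)=0$, then $f/(z-a)\in X$.*

**Proof.** Every function in $H^\infty$ is a bounded pointwise limit of polynomials. This gives the first claim.

By (2.4) and the maximum principle, multiplication by $z-a$ is bounded below on $M$ for each $a\in\mathbb D$. The semi-Fredholm index is locally constant, so $(z-a)X$ has codimension one in $X$ for every $a\in\mathbb D$. It is contained in the proper subspace $\{f\in X:f(a)=0\}$. Hence the two subspaces coincide. ∎

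## 3. Main tools

### 3.1. The gauge function

**Definition 3.1.** Put
$$K(a):=\sup\{|f(a)|:f\in X,\ \|f\|_{L^p(\mu)}\le1\},$$
$$m:=D^{1/p}K,\qquad \omega:=m^p|\beta|^pw.$$
We call $m$ the *gauge function*. We also put
$$\mathcal X:=\{f/m:f\in X\},\qquad \mathcal T:=\mathcal X\cap L^\infty.$$

The unit ball of $X$ is locally equicontinuous. Hence $m$ is continuous and positive, and $\omega$ is continuous. The map $F\mapsto F/(\beta m)$ is an isometry of $L^p(w)$ onto $L^p(\omega)$ which takes $M$ onto $\mathcal X$. So our task is to project $L^p(\omega)$ onto $\mathcal X$.

**Lemma 3.1.** (1) *For all $h\in\mathcal X$ and $b\in\mathbb D$,*
$$|h(b)|^p\le\int P_b|h|^p\omega. \tag{3.1}$$

(2) *We have $\omega\le C/D$ and, in the sense of distributions,*
$$\Delta\log m\ge c\,\omega/D. \tag{3.2}$$

(3) *For every $a\in\mathbb D$ there is $h_a\in\mathcal T$ such that $h_a(a)=1$, $|h_a|^p\le4$, and*
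$$\int Q_b|h_a|^p\omega\le C,\qquad b\in\mathbb D, \tag{3.3}$$
$$\int h\,|h_a|^{p-2}\bar h_a\,\omega=D(a)h(a),\qquad h\in\mathcal X. \tag{3.4}$$

**Proof.** *Claim (1).* Let $h=f/m$. Apply the definition of $K(b)$ to the function $f(z)\big(D(b)(1-\bar bz)^{-2}\big)^{1/p}$, which belongs to $X$.

*Claim (2).* By reflexivity there is $G_a\in X$ of norm one with $G_a(a)=K(a)$. The Hahn–Banach theorem and the case of equality in Hölder's inequality give
$$\int f\,|G_a|^{p-2}\bar G_a\,d\mu=f(a)/K(a),\qquad f\in X. \tag{3.5}$$
In particular,
$$\int\Phi\,|G_a|^p\,d\mu=\Phi(a),\qquad\Phi\in H^\infty. \tag{3.6}$$
Put $\tau(a):=\int\varrho(a,z)|G_a(z)|^p\,d\mu(z)\le1$. By (2.4) with $F=\beta G_a$,
$$D(a)\omega(a)\le C\tau(a). \tag{3.7}$$
This proves that $\omega\le C/D$.

Fix $b\in\mathbb D$, and write $\lambda=\varphi_a(b)$ and $\zeta=\varphi_a(z)$. Consider
$$f:=G_a\cdot\big((1-|\lambda|^2)(1-\bar\lambda\zeta)^{-2}\big)^{1/p}\in X.$$
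We have
$$\frac{1-|\lambda|^2}{|1-\bar\lambda\zeta|^2}=\operatorname{Re}\frac{1+\bar\lambda\zeta}{1-\bar\lambda\zeta}-\frac{|\lambda|^2(1-|\zeta|^2)}{|1-\bar\lambda\zeta|^2}.$$
So (3.6) gives $\|f\|^p\le1-|\lambda|^2\tau(a)/4$. On the other hand, $|f(b)|^p=|G_a(b)|^p/\varrho(a,b)$. The inequality $|f(b)|\le K(b)\|f\|$ therefore yields
$$p\log m(b)\ge\log\frac{|G_a(b)|^p|1-\bar ab|^2}{D(a)}+\frac{\tau(a)}4|\varphi_a(b)|^2 .$$
Equality holds at $b=a$, and the first term on the right is harmonic in $b$ near $a$.

By (3.7), for all small $r$ the mean of $\log m$ over the circle $|b-a|=r$ exceeds $\log m(a)$ by at least $c\,r^2\omega(a)/D(a)$. Hence $\log m-\gamma|z|^2$ is subharmonic on every disc on which $c\,\omega/D\ge\gamma$. Since $\omega/D$ is continuous, (3.2) follows.

*Claim (3).* Put $h_a:=D(a)^{1/p}G_a/m$. Then $h_a(a)=1$, and (3.4) is a restatement of (3.5). Since $P_b(z)\le\operatorname{Re}\frac{1+\bar bz}{1-\bar bz}$, we obtain from (3.6)
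$$\int P_b|h_a|^p\omega\le D(a)\,\frac{1-|ab|^2}{|1-\bar ba|^2}\le4.$$
Now (3.1) gives $|h_a|^p\le4$, and (2.3) gives (3.3). ∎

### 3.2. Potentials of annihilators

A measurable function $\psi$ is an *annihilator* if $h\psi\omega\in L^1$ and $\int h\psi\omega=0$ for all $h\in\mathcal T$.

**Lemma 3.2.** *Let $\psi$ be an annihilator. Then there is a function $v\in L^1_{\rm loc}$, called the potential of $\psi$, such that*
$$hv=\mathcal C(h\psi\omega)\quad\text{for all }h\in\mathcal T,\qquad m\,\bar\partial(v/m)=\psi\omega, \tag{3.8}$$
*and for almost all $b$*
$$|v(b)|\le\int Q_b|h_b||\psi|\omega. \tag{3.9}$$
*If $\psi\in L^{p'}(\omega)$, then*
$$|v(b)|^{p'}\le C\int Q_b|\psi|^{p'}\omega, \tag{3.10}$$
*and so $|v|^{p'}$ is negligible.*

**Proof.** Since $h_a(a)=1$ for every $a$, the function $\psi\omega$ is locally integrable. Hence $\psi\omega/(b-z)$ is locally integrable for almost all $b$. Fix such a point $b$.

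Let $f_1/m,\,f_2/m\in\mathcal T$. By Lemma 2.2,
$$\frac{f_2(b)f_1-f_1(b)f_2}{(b-z)\,m}\in\mathcal T.$$
As $\psi$ annihilates this function,
$$f_2(b)\,\mathcal C(f_1\psi\omega/m)(b)=f_1(b)\,\mathcal C(f_2\psi\omega/m)(b).$$
So there is a unique number $v(b)$ such that $h(b)v(b)=\mathcal C(h\psi\omega)(b)$ for all $h\in\mathcal T$.

Near any given point we can take $h=f/m$ with $f\neq0$. Differentiating the identity $f\cdot(v/m)=\mathcal C(h\psi\omega)$ gives the second formula in (3.8). The choice $h=k_bh_b$ gives (3.9). Finally, (3.10) follows from (3.9), Hölder's inequality and (3.3). Negligibility follows from Lemma 2.1. ∎

This lemma is the only place where the division property, and hence the assumption on the index, is used. Its first consequence is a description of $\mathcal X$.

**Lemma 3.3.** *Let $f$ be holomorphic and $h=f/m$. Then $h\in\mathcal X$ if and only if $h\in L^p(\omega)$ and $|h|^p$ is negligible. Furthermore, $\mathcal T$ is dense in $\mathcal X$.*

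**Proof.** Necessity follows from (3.1), the inequality $P_b\le Q_b$ and Lemma 2.1.

Conversely, let $h$ satisfy the two conditions. Let $\psi\in L^{p'}(\omega)$ be any annihilator, and let $v$ be its potential. Then $hv$ is negligible, and $\bar\partial(hv)=h\psi\omega\in L^1$ by (3.8). By Lemma 2.1, $\int h\psi\omega=0$. The Hahn–Banach theorem shows that $h$ lies in the closure of $\mathcal T$ in $L^p(\omega)$. This proves both sufficiency and density. ∎

**Definition 3.2.** A bounded continuous function $\theta\in W^{1,2}_{\rm loc}(\mathbb D)$ is *$\kappa$-admissible* if $|\bar\partial\theta|\le\kappa\,\omega|\theta|$ almost everywhere.

The next lemma shows that admissible functions can be used for localization in the same way as holomorphic ones.

**Lemma 3.4.** *Let $\theta$ be $1$-admissible. Then for all $h\in\mathcal T$ and $a\in\mathbb D$,*
$$|\theta(a)h(a)|\le C\int P_a|\theta h|\,\omega. \tag{3.11}$$

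**Proof.** By (3.4), the bounded function $\psi:=\varphi_a|h_a|^{p-2}\bar h_a$ is an annihilator. It belongs to $L^{p'}(\omega)$, since $|\psi|^{p'}\le|h_a|^p$. Its potential $v$ is continuous and negligible. By (3.10) and (3.3), $|v|\le C$. By (3.8) and (3.4),
$$h(a)v(a)=\int\frac{h}{1-\bar az}\,|h_a|^{p-2}\bar h_a\,\omega=h(a).$$

Apply the Cauchy–Pompeiu formula at the point $a$ to the compactly supported function $\xi_\delta k_a\theta hv$. The term containing $\bar\partial\xi_\delta$ tends to zero as $\delta\to0$, because $v$ is negligible. Moreover,
$$|\bar\partial(\theta hv)|=|\theta h\psi\omega+hv\,\bar\partial\theta|\le C|\theta h|\,\omega.$$
Thus the bounded function $F:=|\theta h|$ satisfies
$$F(a)\le C\int Q_aF\omega\qquad\text{for every }a\in\mathbb D.$$

It remains to replace $Q_a$ by $P_a$. Fix $a$, and assume that $I:=\int P_aF\omega$ is finite. By (2.3) and (2.1), for every $b$ and every $r\le1/2$,
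$$F(b)\le Cr\sup_{B(b,r)}F+\frac{CI}{r\,\varrho(a,b)}.$$
Hence the finite number $S:=\sup_b\varrho(a,b)F(b)$ satisfies $S\le CrS+CI/r$. Choosing $r$ small, we get $F(a)\le S\le CI$. ∎

### 3.3. A Hardy-type inequality

**Lemma 3.5.** *There is $\kappa_0=\kappa_0(p,A)\in(0,1)$ with the following property. Let $s\in L^2(\omega)$ be nonnegative. Let $v\in L^2_{\rm loc}$ be such that $|v|^2$ is negligible, $\bar\partial(v/m)\in L^2_{\rm loc}$, and*
$$m\,|\bar\partial(v/m)|\le\omega\,(s+\kappa_0|v|).$$
*Then $\int|v|^2\omega\le C\int s^2\omega$.*

**Proof.** Suppose first that $u$ and a real function $\phi$ are smooth. Put
$$v=e^\phi u,\qquad \sigma=e^\phi\bar\partial u=(\bar\partial-\bar\partial\phi)v,\qquad \sigma_1=(\partial+\partial\phi)v.$$
Then $\bar\partial|v|^2=\sigma\bar v+v\bar\sigma_1$ and $(\bar\partial-\bar\partial\phi)\sigma_1=(\partial+\partial\phi)\sigma+2v\Delta\phi$. These two identities give
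$$\Delta|v|^2=|\sigma_1|^2-|\sigma|^2+2|v|^2\Delta\phi+2\operatorname{Re}\partial(\sigma\bar v).$$
Hence, for every nonnegative $\eta\in C_0^\infty(\mathbb D)$,
$$2\int\eta|v|^2\Delta\phi\le\int\big(\eta|\sigma|^2+2|\partial\eta||\sigma||v|+|v|^2\Delta\eta\big).$$
Apply this to mollifications of $u=v/m$ and $\phi=\log m$, use (3.2), and pass to the limit. With $\sigma=m\,\bar\partial(v/m)$ we obtain
$$c\int\frac\eta D\,|v|^2\omega\le\int\big(\eta|\sigma|^2+2|\partial\eta||\sigma||v|+|v|^2\Delta\eta\big). \tag{3.12}$$

Take a smooth convex function $\Gamma$ with $\Gamma(x)=0$ for $x\le1$ and $\Gamma(x)=x-3/2$ for $x\ge2$. Put $\eta:=\delta\,\Gamma(D/\delta)$. Then
$$0\le\eta\le D,\qquad |\partial\eta|\le1,\qquad \Delta\eta\le C\delta^{-1}1_{R_\delta},$$
and $\eta\ge D/4$ on $\{D\ge2\delta\}$.

The number $I_\delta:=\int_{\{D>\delta\}}|v|^2\omega$ is finite. Since $\omega\le C/D$ and $|v|^2$ is negligible, $I_\delta-I_{2\delta}\to0$. Using $D\omega\le C$ once more, we deduce from (3.12) that
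$$cI_\delta\le C\|s\|^2_{L^2(\omega)}+2\|s\|_{L^2(\omega)}I_\delta^{1/2}+(C\kappa_0^2+2\kappa_0)I_\delta+o(1).$$
Choose $\kappa_0$ so that $C\kappa_0^2+2\kappa_0\le c/2$, and let $\delta\to0$. ∎

### 3.4. A system of Carleson measures

The measure $\omega\,dA$ need not be a Carleson measure, or even finite. We cut it into Carleson pieces along the level sets of an almost positive admissible function. The following result is proved in the Appendix.

**Theorem 3.1.** *There is $\varepsilon_0=\varepsilon_0(p,A)>0$ such that for every $\varepsilon\in(0,\varepsilon_0]$ there are continuous functions $V:\mathbb D\to(0,1]$ and $\Theta:\mathbb D\to\mathbb C$ with the following properties:*

(1) *$V\ge D/3$, and $V(z)\le(4/\varrho(a,z))^{1/4}\,V(a)$ for all $a,z$;*

(2) *$|\Theta|\approx V$ and $|\arg\Theta|\le C\varepsilon\le\pi/8$;*

(3) *$\bar\partial\Theta=-\varepsilon zV\omega$.*

*The constants do not depend on $\varepsilon$. In particular, $\Theta$ is $C\varepsilon$-admissible.*

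**Corollary 3.1.** *For all $a\in\mathbb D$ and $t>0$,*
$$\int P_a\,\frac{tV}{(t+V)^2}\,\omega\le\frac C\varepsilon,\qquad\qquad \int Q_aV\omega\le\frac C\varepsilon\,V(a). \tag{3.13}$$

**Proof.** Put $\Theta_t:=\Theta/(t+\Theta)$. Then $\operatorname{Re}\Theta_t\ge0$ and $|\Theta_t|\le C\min\{1,V/t\}$. Also,
$$-\operatorname{Re}(\bar z\,\bar\partial\Theta_t)=\varepsilon|z|^2\omega\operatorname{Re}\frac{tV}{(t+\Theta)^2}\ge c\,\varepsilon|z|^2\omega\,\frac{tV}{(t+V)^2}.$$
Multiply by $\xi_\delta P_a$ and integrate by parts. Since $\bar z\,\bar\partial\xi_\delta\le0$, the term containing $\bar\partial\xi_\delta$ is nonpositive and can be dropped. Furthermore, $|\bar\partial(\bar zP_a)|\le CP_a/|z-a|$. Letting $\delta\to0$ and using (2.2) and Theorem 3.1(1), we get
$$\varepsilon\int|z|^2P_a\frac{tV}{(t+V)^2}\,\omega\le C\int\min\Big\{1,\frac Vt\Big\}\frac{P_a}{|z-a|}\le C\min\Big\{1,\frac{V(a)}t\Big\}.$$

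The factor $|z|^2$ can be removed. Indeed, on $\{|z|<1/2\}$ we have $\omega\le C$, $P_a\le CD(a)\le CV(a)$, and $tV/(t+V)^2\le\min\{1,1/t\}$. This proves the first estimate.

Multiplying by $t$ and letting $t\to\infty$, we also get $\int P_aV\omega\le CV(a)/\varepsilon$. The second estimate now follows from (2.3). ∎

## 4. Proof of the main results

### 4.1. The projection

Fix the parameters
$$q:=\max\{p,p'\}>2,\qquad r:=(q/2)',\qquad \gamma:=\tfrac12(1+1/r),\qquad N:=\lceil q\rceil.$$
Thus $1<r<\infty$ and $1/r<\gamma<1$. Let $V$ and $\Theta$ be given by Theorem 3.1. The number $\varepsilon=\varepsilon(p,A)$ will be fixed in Lemma 4.2.

**Definition 4.1.** Put $d\nu:=V\omega\,dA$. This measure is finite by (3.13) with $a=0$. Let $\mathcal H$ be the closure of $\mathcal T$ in $L^2(\nu)$. Let $\mathcal P$ be the orthogonal projection of $L^2(\nu)$ onto $\mathcal H$.

For $t\in\{1,\frac12,\frac14,\dots\}$ put
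$$\Omega_t:=\{t/2<V\le t\},\qquad \chi_t:=\Big(\frac{t\Theta}{(t+\Theta)^2}\Big)^N,\qquad d\lambda_t:=t^{-1}|\chi_t|\,d\nu.$$
The *layers* $\Omega_t$ form a partition of $\mathbb D$.

By Theorem 3.1, $|\arg\chi_t|\le C\varepsilon$, and the functions $\chi_t$ and $\chi_t\Theta$ are $C\varepsilon$-admissible. We take $\varepsilon$ so small that these functions and $\Theta$ are $\kappa_0$-admissible. Furthermore,
$$d\lambda_t\approx\frac{(V/t)^{N+1}}{(1+V/t)^{2N}}\,\omega\,dA. \tag{4.1}$$
Since $N\ge2$, Corollary 3.1 gives
$$\|\lambda_t\|_*\le C/\varepsilon,\qquad 1_{\Omega_t}\,\omega\,dA\le C\,d\lambda_t. \tag{4.2}$$

**Lemma 4.1.** *Every $h\in\mathcal H$ has the form $f/m$ with $f$ holomorphic. Moreover,*
$$|h(a)|\le C\int P_a|h|\,d\lambda_t,\qquad a\in\Omega_t. \tag{4.3}$$

**Proof.** For $h\in\mathcal T$ apply Lemma 3.4 with $\theta=\chi_t\Theta/t$, and note that $|\theta|\approx1$ on $\Omega_t$. The right-hand side of (4.3) is at most $C\|h\|_{L^1(\nu)}/(V(a)D(a))$. Hence a sequence in $\mathcal T$ that converges in $L^2(\nu)$ also converges locally uniformly. Both claims pass to the limit. ∎

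### 4.2. A weighted $L^2$ estimate

**Lemma 4.2.** *If $\varepsilon=\varepsilon(p,A)$ is small enough, then the following holds. Let $\Phi\in H^\infty$ have no zeros and satisfy $|\arg\Phi|\le\gamma\pi/2$. Then for all $t$ and all $g\in L^2(\nu)$,*
$$\int|\mathcal Pg|^2|\Phi|\,d\lambda_t\le C\int|g|^2|\Phi|\,d\lambda_t. \tag{4.4}$$

**Proof.** In this proof the constants $C,c$ do not depend on $\varepsilon$. Put
$$W:=\Phi\chi_t,\qquad \|F\|_W^2:=\int|F|^2|W|\,d\nu.$$
Since $\Phi$ is holomorphic, $W$ is admissible with the same constant as $\chi_t$. For small $\varepsilon$ we have $|\arg W|\le(1+\gamma)\pi/4$, and so $\operatorname{Re}W\ge c|W|$.

Put $h:=\mathcal Pg$ and $e:=g-h$. We must show that $\|h\|_W\le C\|g\|_W$.

*Step 1.* Since $e$ is orthogonal to $\mathcal T$, the function $\psi:=V\bar e$ is an annihilator. Let $v$ be its potential. Then $v/m\in W^{1,2}_{\rm loc}$ by (3.8). By (3.9), the bound $|h_b|^p\le 4$, the Cauchy–Schwarz inequality and (3.13),
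$$|v(b)|^2\le\frac C\varepsilon\,V(b)\int Q_b|e|^2\,d\nu.$$
By Lemma 2.1, the function $|v|^2/V$ is negligible. Since $V\le1$, so is $v$.

*Step 2.* Put $\tilde v:=v\,(W/\Theta)^{1/2}$. Then $|\tilde v|^2\approx|W||v|^2/V$, and this function is negligible. Both $W$ and $\Theta$ are $\kappa_0$-admissible, so (3.8) gives
$$m\,|\bar\partial(\tilde v/m)|\le\omega\big(|W/\Theta|^{1/2}\,V|e|+\kappa_0|\tilde v|\big).$$
Lemma 3.5 now yields
$$\int|W|\,|v|^2\,V^{-1}\omega\le C\|e\|_W^2. \tag{4.5}$$

*Step 3.* Let $h'\in\mathcal T$. The function $Wh'v$ is negligible, and
$$\bar\partial(Wh'v)=Wh'\bar e\,V\omega+h'v\,\bar\partial W.$$
The first term on the right is integrable. By (4.5) and the Cauchy–Schwarz inequality,
$$\int|h'v\,\bar\partial W|\le C\varepsilon\int|h'||v||W|\,\omega\le C\varepsilon\|h'\|_W\|e\|_W.$$
Hence Lemma 2.1(2) gives
$$\Big|\int Wh'\bar e\,d\nu\Big|\le C\varepsilon\|h'\|_W\|e\|_W.$$
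Since $W$ is bounded, this estimate extends by continuity to all $h'\in\mathcal H$.

*Step 4.* Take $h'=h$. Then
$$c\|h\|_W^2\le\operatorname{Re}\int Wh\,(\bar g-\bar e)\,d\nu\le\|h\|_W\|g\|_W+C\varepsilon\|h\|_W\big(\|h\|_W+\|g\|_W\big).$$
It remains to choose $\varepsilon$ so that $C\varepsilon\le c/2$. ∎

From now on $\varepsilon$ is fixed, and we absorb it into the constants.

### 4.3. Estimates on the layers

**Lemma 4.3.** *For all $t$ and all $g\in L^2(\nu)$,*
$$\int_{\Omega_t}|\mathcal Pg|^q\,\omega\le C\int|g|^q\,d\lambda_t. \tag{4.6}$$

**Proof.** Put $h:=\mathcal Pg$. Let $F\ge0$ be a bounded function with compact support in $\mathbb D$, which vanishes outside $\Omega_t$ and satisfies $\|F\|_{L^r(\omega)}=1$. By duality, it suffices to prove that
$$\int|h|^2F\omega\le C\|g\|^2_{L^q(\lambda_t)}.$$

Consider
$$S(z):=\int P_a(z)F(a)\omega(a)\,dA(a).$$
This function is positive, smooth and subharmonic in a neighbourhood of $\overline{\mathbb D}$. Let $s:=S|_{\mathbb T}$. For $\phi\in L^{r'}(\mathbb T)$ the mean of $s\phi$ over $\mathbb T$ equals $\int F\,\mathsf P[\phi]\,\omega$. By (4.2) and Theorem 2.1, it follows that $\|s\|_{L^r(\mathbb T)}\le C$.

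Let $\Psi$ be the holomorphic function with $\operatorname{Re}\Psi=\mathsf P[s^{1/\gamma}]$ and $\operatorname{Im}\Psi(0)=0$. It is bounded, because $s$ is smooth and positive. Put $\Phi:=\Psi^\gamma$. Then $\Phi$ satisfies the assumptions of Lemma 4.2. By Jensen's inequality and the subharmonicity of $S$,
$$|\Phi|\ge\big(\mathsf P[s^{1/\gamma}]\big)^\gamma\ge\mathsf P[s]\ge S.$$
Since $r\gamma>1$, M. Riesz's theorem on conjugate functions gives $\|\Phi\|_{H^r}\le C$. Hence $\|\Phi\|_{L^r(\lambda_t)}\le C$ by (4.2) and Theorem 2.1.

By (4.3), (4.2) and the Cauchy–Schwarz inequality,
$$|h(a)|^2\le C\int P_a|h|^2\,d\lambda_t,\qquad a\in\Omega_t.$$
Using Fubini's theorem, Lemma 4.2 and Hölder's inequality, we conclude that
$$\int|h|^2F\omega\le C\int|h|^2S\,d\lambda_t\le C\int|g|^2|\Phi|\,d\lambda_t\le C\|g\|^2_{L^q(\lambda_t)}.\qquad∎$$

**Corollary 4.1.** *For all $g\in L^p(\omega)\cap L^2(\nu)$ we have $\|\mathcal Pg\|_{L^p(\omega)}\le C\|g\|_{L^p(\omega)}$.*

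**Proof.** Let $d\in\{0,q\}$. Since $N\ge q>2$, summation of two geometric series gives
$$\sum_tt^d\,\frac{(V/t)^{N+1}}{(1+V/t)^{2N}}\le CV^d.$$
Multiply (4.6) by $t^d$, sum over $t$, and use (4.1). We obtain
$$\int|\mathcal Pg|^qV^d\omega\le C\int|g|^qV^d\omega,\qquad g\in L^2(\nu). \tag{4.7}$$

If $p>2$, then $q=p$, and the claim is (4.7) with $d=0$.

If $p<2$, then $q=p'$. Let $g_1$ be bounded with compact support. By the self-adjointness of $\mathcal P$ and (4.7) with $d=q$,
$$\Big|\int\mathcal Pg\cdot\overline{Vg_1}\,\omega\Big|=\Big|\int g\cdot\overline{V\mathcal Pg_1}\,\omega\Big|\le C\|g\|_{L^p(\omega)}\|Vg_1\|_{L^{p'}(\omega)}.$$
The claim follows by duality. ∎

### 4.4. Proof of Theorems 1.1 and 1.2

**Proof of Theorem 1.1.** The space $L^p(\omega)\cap L^2(\nu)$ is dense in $L^p(\omega)$. By Corollary 4.1, $\mathcal P$ extends from it to an operator on $L^p(\omega)$ of norm at most $C$. This operator is the identity on $\mathcal T$. By Lemma 3.3, it is the identity on $\mathcal X$.

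It remains to show that its range lies in $\mathcal X$. Let $g\in L^p(\omega)\cap L^2(\nu)$ and $h:=\mathcal Pg$. Then $h\in L^p(\omega)$, and $mh$ is holomorphic by Lemma 4.1. By (4.1), $d\lambda_t\le C\omega\,dA$. So (4.3), (4.2) and Hölder's inequality give
$$|h(a)|^p\le C\int P_a|h|^p\omega,\qquad a\in\mathbb D.$$
Hence $|h|^p$ is negligible by Lemma 2.1, and $h\in\mathcal X$ by Lemma 3.3. As $\mathcal X$ is closed, the whole range lies in $\mathcal X$.

Thus $\mathcal P$ projects $L^p(\omega)$ onto $\mathcal X$. The required projection of $L^p(w)$ onto $M$ is
$$\Pi F:=\beta m\,\mathcal P\Big[\frac F{\beta m}\Big].\qquad∎$$

**Proof of Theorem 1.2.** Let $M_Z$ be the kernel of $\operatorname{Tr}|_Z$. If $M_Z=\{0\}$, then the trace operator is an isometry and there is nothing to prove.

Otherwise, $zM_Z$ is the proper subspace of $M_Z$ defined by one further vanishing condition at the origin. So $M_Z$ has index one. Let $\Pi$ be the projection onto $M_Z$ given by Theorem 1.1, and put
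$$\operatorname{Ext}\big[\operatorname{Tr}|_Z[F]\big]:=F-\Pi F,\qquad F\in A^p(w).$$
The right-hand side does not change when an element of $M_Z$ is added to $F$, and it has the same trace as $F$. Hence $\operatorname{Ext}$ is a well-defined linear right inverse of $\operatorname{Tr}|_Z$. Its norm is at most $1+\|\Pi\|$. ∎

## 5. An uncomplemented subspace of infinite index

Let $p\in(1,\infty)$, $p\neq2$, and $\alpha>-1$. We use three known results.

(a) The space $A^p_\alpha$ has an invariant subspace of infinite index (Hedenmalm, Richter and Seip [11]; see also [10, Ch. 6]).

(b) The space $A^p_\alpha$ is isomorphic to a subspace of $\ell^p$, by sampling on a sufficiently fine lattice [5]. In particular, it contains no isomorphic copy of $\ell^2$.

(c) If every closed subspace of a Banach space is complemented, then the space is isomorphic to a Hilbert space (Lindenstrauss and Tzafriri [16]).

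**Proof of Theorem 1.3.** Take an invariant subspace $M$ of infinite index. Every closed subspace $L$ with $zM\subset L\subset M$ is invariant. It has infinite index, because
$$\dim(L/zL)=\dim(L/zM)+\dim(zM/zL)=\dim(M/zM).$$

Suppose that every such $L$ is complemented in $A^p_\alpha$, and hence in $M$. A projection of $M$ onto $L$ is the identity on $zM$. It therefore induces a projection of $M/zM$ onto $L/zM$. Thus every closed subspace of $M/zM$ is complemented. By (c), $M/zM$ is isomorphic to an infinite-dimensional Hilbert space.

The choice $L=zM$ shows that $M/zM$ is isomorphic to a subspace of $M$. This contradicts (b). ∎

## 6. Examples

**Example 6.1.** Let $w=D^\alpha$ and $M=A^p_\alpha$. Then $K^p=(\alpha+1)D^{-2-\alpha}$ and $\omega=(\alpha+1)/D$. Both estimates of Lemma 3.1(2) are attained up to constants, and the measure $\omega\,dA$ is infinite. So infinitely many layers occur even in the simplest case.

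**Example 6.2.** Let $F\in A^p(w)$, $F\neq0$, and let $[F]$ be the closure of the polynomial multiples of $F$. The quotient $[F]/z[F]$ is spanned by the class of $F$. Hence $[F]$ has index one, and Theorem 1.1 applies with a bound independent of $F$. In particular, the subspace of $A^p_\alpha$ generated by any inner function is complemented, whatever its zeros and its singular measure.

**Example 6.3.** The uniform bound of Theorem 1.1 fails for $p=1$. Let $\Pi_n$ be a projection of $A^1$ onto $z^nA^1$. Averaging over rotations gives a projection of no larger norm which commutes with rotations. This projection must be $\operatorname{Id}-S_n$, where $S_nF$ is the Taylor polynomial of $F$ of degree $n-1$. The operators $S_n$ are not uniformly bounded on $A^1$ [24]. Hence $\sup_n\|\Pi_n\|=\infty$.

## 7. Appendix

**Proof of Theorem 3.1.** We use only that $0\le\omega\le C/D$.

*Step 1: a kernel estimate.* Let $g(z,\zeta):=-\log|\varphi_\zeta(z)|^2$ be the Green function. Then
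$$\frac{g(z,\zeta)}{D(z)}=P_\zeta(z)\,\Lambda(\varrho(\zeta,z)),\qquad\Lambda(x):=-\frac{\log(1-x)}x.$$
We have $\Lambda(x)\le(1-x)^{-1/2}$ and $0\le\Lambda'(x)\le(1-x)^{-1}$. Also,
$$|\nabla_z\varrho|=2|\varphi_\zeta|P_\zeta,\qquad |\nabla P_\zeta|\le\frac{2P_\zeta}{|1-\bar\zeta z|},\qquad P_\zeta\le\frac2{|1-\bar\zeta z|}.$$
Therefore
$$\Big|\nabla_z\frac{g(z,\zeta)}{D(z)}\Big|\le\frac{6P_\zeta(z)}{|z-\zeta|}. \tag{7.1}$$

*Step 2: a truncated equation.* Fix $R<1$ and put $\omega_R:=\omega1_{\{|z|<R\}}$. Define
$$TF(z):=\frac1{D(z)}\int g(z,\zeta)F(\zeta)\,\omega_R(\zeta)\,dA(\zeta).$$
By (7.1), $T$ maps the real space $C(\overline{\mathbb D})$ boundedly into the space of Lipschitz functions. So $T$ is compact on $C(\overline{\mathbb D})$.

Let $\varepsilon\ge0$, and suppose that $V+\varepsilon TV=j$, where $j\in\{0,1\}$. Then $U:=DV$ vanishes on $\mathbb T$ and satisfies
$$\Delta U=-j+\varepsilon\omega_RV. \tag{7.2}$$
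The function $U$ is superharmonic on the open set $\{U<0\}$ and vanishes on its boundary. Hence this set is empty, and $V\ge0$.

If $j=0$, the same argument applies to $-V$, so $V=0$. By the Fredholm alternative, the equation
$$V+\varepsilon TV=1 \tag{7.3}$$
has a unique solution $V=V_\varepsilon$. It depends continuously on $\varepsilon$ in the Lipschitz norm, and $0\le V\le1$.

In fact $V>0$ on $\overline{\mathbb D}$. Near an interior zero of $V$, the function $U\ge0$ would be strictly superharmonic by (7.2), which is impossible. Near $\mathbb T$ the function $U$ is positive and superharmonic. It therefore dominates a positive multiple of $\log(1/|z|)$ there, and so $V>0$ on $\mathbb T$ as well.

*Step 3: estimates independent of $R$.* The quantity
$$L(\varepsilon):=\operatorname*{ess\,sup}_{\mathbb D}\ D|\nabla V_\varepsilon|/V_\varepsilon$$
is continuous in $\varepsilon$, and $L(0)=0$. Suppose that $L(\varepsilon)\le1/2$. Integration along hyperbolic geodesics gives
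$$V(\zeta)\le(4/\varrho(z,\zeta))^{1/4}\,V(z). \tag{7.4}$$
Note that $D(z)P_\zeta(z)=D(\zeta)P_z(\zeta)$. By (7.3), (7.1), (7.4) and (2.2),
$$D(z)|\nabla V(z)|\le C\varepsilon\int V(\zeta)\,\frac{P_z(\zeta)}{|z-\zeta|}\,dA(\zeta)\le C_1\varepsilon V(z).$$
Thus $L(\varepsilon)\le1/2$ implies $L(\varepsilon)\le C_1\varepsilon$. By continuity, $L(\varepsilon)\le C_1\varepsilon$ and (7.4) hold for all $\varepsilon\le1/(4C_1)$.

Next,
$$1-V(0)\le\varepsilon\int\log(|\zeta|^{-2})\,\omega(\zeta)\,dA(\zeta)\le C\varepsilon.$$
So $V(0)\ge1/2$ for small $\varepsilon$. By (7.4), $V\ge\frac12(D/4)^{1/4}\ge D/3$.

*Step 4: passage to the limit.* Fix a small $\varepsilon>0$ and let $R\to1$. By the Arzelà–Ascoli theorem, a subsequence of the solutions converges locally uniformly to a function $V$. This function satisfies $D/3\le V\le1$, inequality (7.4), and
$$D|\nabla V|\le C_1\varepsilon V,\qquad \Delta(DV)=-1+\varepsilon\omega V.$$
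This proves (1). Put
$$\Theta:=1+z\,\partial\big(D(1-V)\big)=D+|z|^2V-zD\,\partial V.$$
Then $\bar\partial\Theta=z\,\Delta(D-DV)=-\varepsilon zV\omega$, which is (3). In particular, $\Theta$ has a continuous representative in $W^{1,2}_{\rm loc}$. Finally,
$$V\le D+|z|^2V\le4V,\qquad |zD\,\partial V|\le C_1\varepsilon V.$$
These inequalities give (2) when $\varepsilon$ is small. ∎

## References

1. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton Univ. Press, 1982.
2. A. Aleman, S. Richter, C. Sundberg, Beurling's theorem for the Bergman space, *Acta Math.* 177 (1996).
3. A. Aleman, S. Richter, C. Sundberg, Nontangential limits in $P^t(\mu)$-spaces and the index of invariant subspaces, *Ann. of Math.* 169 (2009).
4. B. Berndtsson, The extension theorem of Ohsawa–Takegoshi and the theorem of Donnelly–Fefferman, *Ann. Inst. Fourier* 46 (1996).
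5. R. Coifman, R. Rochberg, Representation theorems for holomorphic and harmonic functions in $L^p$, *Astérisque* 77 (1980).
6. P. Duren, D. Khavinson, H. S. Shapiro, C. Sundberg, Contractive zero-divisors in Bergman spaces, *Pacific J. Math.* 157 (1993).
7. C. Fefferman, A. Israel, G. K. Luli, Sobolev extension by linear operators, *J. Amer. Math. Soc.* 27 (2014).
8. J. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.
9. H. Hedenmalm, A factorization theorem for square area-integrable analytic functions, *J. Reine Angew. Math.* 422 (1991).
10. H. Hedenmalm, B. Korenblum, K. Zhu, *Theory of Bergman Spaces*, Springer, 2000.
11. H. Hedenmalm, S. Richter, K. Seip, Interpolating sequences and invariant subspaces of given index in the Bergman spaces, *J. Reine Angew. Math.* 477 (1996).
12. H. Hedenmalm, K. Zhu, On the failure of optimal factorization for certain weighted Bergman spaces, *Complex Variables Theory Appl.* 19 (1992).
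13. H. Helson, G. Szegő, A problem in prediction theory, *Ann. Mat. Pura Appl.* 51 (1960).
14. B. Korenblum, K. Zhu, Complemented invariant subspaces in Bergman spaces, *Ark. Mat.* 33 (1995).
15. D. R. Lewis, Finite dimensional subspaces of $L_p$, *Studia Math.* 63 (1978).
16. J. Lindenstrauss, L. Tzafriri, On the complemented subspaces problem, *Israel J. Math.* 9 (1971).
17. D. H. Luecking, Interpolation schemes in weighted Bergman spaces, arXiv:1412.0716.
18. G. Misra, Curvature inequalities and extremal properties of bundle shifts, *J. Operator Theory* 11 (1984).
19. T. Ohsawa, K. Takegoshi, On the extension of $L^2$ holomorphic functions, *Math. Z.* 195 (1987).
20. S. Richter, Invariant subspaces in Banach spaces of analytic functions, *Trans. Amer. Math. Soc.* 304 (1987).
21. J. L. Rubio de Francia, Factorization theory and $A_p$ weights, *Amer. J. Math.* 106 (1984).
22. A. P. Schuster, K. Seip, Weak conditions for interpolation in holomorphic spaces, *Publ. Mat.* 44 (2000).
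23. K. Seip, Beurling type density theorems in the unit disk, *Invent. Math.* 113 (1993).
24. K. Zhu, Duality of Bloch spaces and norm convergence of Taylor series, *Michigan Math. J.* 38 (1991).
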